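# Poisson transforms for Macdonald operators and the $c$-function expansion for untwisted root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokman's $c$-function expansion describes one Weyl group invariant eigenfunction of the Macdonald operators of a twisted affine root system. We construct the basic hypergeometric function of every untwisted non-simply-laced system, including $F_4$ and $G_2$, and prove its $c$-function expansion. We also prove an operator-valued expansion for arbitrary invariant eigenfunctions. It comes from a Poisson transform, and we determine exactly when this transform is bijective, for all complex couplings and all spectral parameters.

## 1. Known results and what is new

The basic hypergeometric function $\mathcal E_+$ was constructed by Cherednik [C1] and, in the Koornwinder case, by Stokman [S0]. The main theorem of [S1] expands it in basic Harish-Chandra series. In the reduced case, in the notation of §2, it reads
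$$\mathcal E_+(t,\gamma)=\frac{\vartheta(\rho)}{\mathbf c(\rho^{-1})\vartheta(t)\vartheta(\gamma)}\sum_{w\in W_0}\vartheta\Big(\frac{t}{\rho\cdot w\gamma}\Big)\,\mathbf c(w\gamma)\,\Phi(t,w\gamma).\tag{1}$$
It is proved for twisted root systems with couplings in $(0,1)$. Cherednik [C2] gave a nonsymmetric version, again for twisted systems.

In [S2], Stokman constructed $\Phi$ for untwisted systems too, proved its duality, and computed its connection coefficients. This reduces Weyl invariance of a sum like (1) to a functional equation for the coefficients. The explicit quantum $c$-function of [S2, §1.5] solves that equation for twisted data with equal lattices.

In untwisted types $B$ and $C$, specializing Koornwinder parameters gives solutions for smaller lattices. To my knowledge, no analogue of (1) was known for general untwisted data, and the holomorphic invariant eigenfunctions had not been classified.

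We prove two results.

* **Theorem A** extends (1) to untwisted systems. The factor $\vartheta(t/\rho\gamma)$ is replaced by a theta function of twice the rank. In both the twisted and untwisted cases the sum is entire in the variables and the couplings. It is the unique solution of its kind up to a scalar, except in untwisted type $G_2$, where the solution space has dimension two.
* **Theorem B** extends the expansion from one eigenfunction to arbitrary invariant eigenfunctions, in the twisted, untwisted and Koornwinder cases. It is a $q$-analogue of Helgason's conjecture [K+], with a necessary and sufficient condition that also covers singular spectral parameters.

We use standard properties of the Macdonald operators and two formulas from [S2], all stated below.

## 2. Statements

### Notation

Fix $0<q<1$. Write $(x;q)=\prod_{j\ge0}(1-q^jx)$ and $\theta(x;q)=(x;q)(q/x;q)$. Several arguments denote a product.

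Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$. It has simple roots $\alpha_i$, root lattice $Q$ with positive cone $Q_+$, weight lattice $P$ and coweight lattice $P^\vee$. Its Weyl group $W_0$ has identity $e$ and longest element $w_0$. We consider the three standard cases of Macdonald theory [M].

| Case | $R$ | $X$ | $Y$ | $\alpha'$ | $q_\alpha$ |
|---|---|---|---|---|---|
| (T) twisted | any | $P$ | $P$ | $\alpha$ | $q^{(\alpha,\alpha)/2}$ |
| (U) untwisted | squared root lengths $2$ and $2/r$, with $r=2,3$ | $P$ | $P^\vee$ | $\alpha^\vee$ | $q$ |
| (K) Koornwinder | $B_n$ $(n\ge1)$, short roots $\pm\epsilon_j$ | $\mathbb Z^n$ | $\mathbb Z^n$ | $\alpha$ | $q$ |

Put $r=1$ in case (T). In cases (T) and (U) we have $rX\subset Y\subset X$.

For a short root in case (K), put $m_\alpha=2$ and
$$\mathbf a_\alpha=(a,b,c,d)=(q^{\kappa_1+\kappa_2},-q^{\kappa_1-\kappa_2},q^{\frac12+\kappa_3+\kappa_4},-q^{\frac12+\kappa_3-\kappa_4}).$$
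Define $\mathbf a'_\alpha=(a',b',c',d')$ by interchanging $\kappa_2$ and $\kappa_3$. For all other roots, put $m_\alpha=1$ and $\mathbf a_\alpha=\mathbf a'_\alpha=(k_\alpha)$, where $k_\alpha=q^{2\kappa_\alpha}$ depends only on the length of $\alpha$. (This $k_\alpha$ is $k_\alpha^2$ in [S1].) Let $a_\alpha,a'_\alpha$ be the first entries of these lists.

The parameter $\kappa$ ranges over a complex vector space $\mathcal K$, so all nonzero complex couplings occur. Fractional powers of couplings are defined using $\kappa$.

Let $T=\operatorname{Hom}(X,\mathbb C^*)$ and $T'=\operatorname{Hom}(Y,\mathbb C^*)$. The scalar product defines $q^\lambda\in T$ for $\lambda\in Y$ and $q^\mu\in T'$ for $\mu\in X$. Thus $W=W_0\ltimes Y$ acts on $T$. Put $\tau_\lambda f(t)=f(q^\lambda t)$. A function $h$ has *multiplier* $\eta\in T'$ if $\tau_\lambda h=\eta^\lambda h$ for all $\lambda\in Y$. The *mirrors* in $T$ are the hypersurfaces $t^{m_\alpha\alpha}=q_\alpha^j$, $j\in\mathbb Z$.

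A prime denotes the dual object, obtained by interchanging $(X,T,\alpha,\mathbf a_\alpha)$ and $(Y,T',\alpha',\mathbf a'_\alpha)$. Define $\rho\in T'$, and dually $\rho'\in T$, by
$$\rho^\lambda=\prod_{\alpha>0}(a'_\alpha)^{(\lambda,\alpha')/(\alpha',\alpha')}.$$
Then $w_0\rho=\rho^{-1}$, and $\rho^{\alpha'}=a'_\alpha$ for simple $\alpha$. Set
$$K_\alpha(x)=\frac{\prod_{u\in\mathbf a_\alpha}\theta(ux;q_\alpha)}{\theta(x^{m_\alpha};q_\alpha)},\qquad S_\alpha(x)=\prod_{u\in\mathbf a_\alpha}(q_\alpha x/u;q_\alpha),\qquad L_\alpha(x)=(q_\alpha x^{m_\alpha};q_\alpha).$$
Put $K(t)=\prod_{\alpha>0}K_\alpha(t^\alpha)$, and define $S(t)$, $L(t)$ likewise. With $y=\gamma^{\alpha'}$, set
$$Z_\alpha=(y^{-m_\alpha};q_\alpha),\qquad \mathbf c_\alpha=\frac{\prod_{u\in\mathbf a'_\alpha}(u/y;q_\alpha)}{Z_\alpha},\qquad \mathbf e_\alpha=\prod_{u\in\mathbf a'_\alpha}\Big(\frac uy,\frac{q_\alpha}{uy};q_\alpha\Big).\tag{2}$$
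Let $Z(\gamma)$, $\mathbf c(\gamma)$, $\mathbf e(\gamma)$ be their products over $\alpha>0$. Then
$$\mathbf c(\gamma)=K'(\gamma^{-1})L'(\gamma)/S'(\gamma),\qquad \mathbf e(\gamma)=Z(\gamma)\,\mathbf c(\gamma)\,S'(\gamma^{-1}).$$

For $p=\sum\hat p_\lambda\gamma^\lambda\in\mathbb C[T']^{W_0}$, let $D_p$ be the Macdonald operator. We normalize it to tend to $\sum\hat p_\lambda\rho^{-\lambda}\tau_\lambda$ as all $t^{\alpha_i}\to0$. A *$\gamma$-eigenfunction* is a solution of $D_pf=p(\gamma)f$ for all $p$. The Harish-Chandra series [LS, S2] is
$$\Phi(t,\gamma)=\sum_{\mu\in Q_+}\Gamma_\mu(\gamma)t^\mu,\qquad\Gamma_0=1.$$
Its coefficients are rational in $\gamma$. They are determined by requiring $h\Phi(\cdot,\gamma)$ to be a $\gamma$-eigenfunction whenever $h$ has multiplier $\rho\gamma$.

### The basic hypergeometric function

In case (T) put $\Theta(t,\gamma)=\sum_{\lambda\in P}q^{|\lambda|^2/2}(t/\rho\gamma)^\lambda$. In case (U) put
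$$\Theta(t,\gamma)=\sum_{\lambda\in Y,\ \mu\in X}q^{\frac12|\lambda|^2-(\lambda,\mu)+\frac r2|\mu|^2}\;t^{\lambda-\mu}\,\gamma^{r\mu-\lambda}\,\rho^{-\lambda}\rho'^{\,\mu}.\tag{3}$$
The quadratic form is positive definite because $r>1$. In both cases let
$$\vartheta(t)=\sum_{\lambda\in Y}q^{|\lambda|^2/2}t^\lambda,\qquad\vartheta'(\gamma)=\sum_{\mu\in X}q^{r|\mu|^2/2}\gamma^{r\mu}.$$

**Theorem A.** *In cases (T) and (U), define*
$$E(t,\gamma)=\sum_{w\in W_0}\Theta(t,w\gamma)\,\mathbf c(w\gamma)\,\Phi(t,w\gamma).\tag{4}$$

*(a) $E$ is holomorphic on $T\times T'\times\mathcal K$ and is $W_0\times W_0$-invariant. It is self-dual:*
$$E(t,\gamma)=\sum_{v\in W_0}\Theta(vt,\gamma)\,\mathbf c'(vt^{-1})\,\Phi'(\gamma^{-1},vt^{-1}).\tag{5}$$

*(b) Fix any $\kappa$. Let $\mathcal G$ be the space of $W_0\times W_0$-invariant holomorphic functions $G$ on $T\times T'$ for which $f=G/(\vartheta\vartheta')$ satisfies*
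$$D_pf=p(\gamma)f,\qquad D'_{p'}f=p'(t)f\qquad(p\in\mathbb C[T']^{W_0},\ p'\in\mathbb C[T]^{W_0}).\tag{6}$$
*Then $0\ne E\in\mathcal G$. Moreover $\dim\mathcal G=1$ if $r\le2$, and $\dim\mathcal G=2$ if $r=3$.*

*(c) Let $0<k_\alpha<1$ with $\kappa$ real. Then*
$$\mathcal E(t,\gamma)=\frac{\Theta(\rho',\rho^{-1})}{\mathbf c(\rho^{-1})\,\Theta(t,\rho^{-1})\,\Theta(\rho',\gamma)}\,E(t,\gamma)$$
*is a $W_0\times W_0$-invariant solution of (6). For antidominant $\mu\in X$ we have $\mathcal E(t,q^\mu\rho^{-1})=M_\mu(t)/M_\mu(\rho')$, where $M_\mu$ is the symmetric Macdonald polynomial with lowest term $t^\mu$.*

In case (T), $\mathcal E$ is the right side of (1).

### Arbitrary invariant eigenfunctions

For a $W$-stable open set $U\subset T$, define two spaces:

* $\mathrm{Eig}_\gamma(U)$, the $W_0$-invariant holomorphic $\gamma$-eigenfunctions on $U$;
* $\mathrm{Bd}_\gamma(U)$, the holomorphic functions on $U$ with multiplier $\rho\gamma$.

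Define the *Poisson transform* by
$$\mathsf P_\gamma h(t)=\sum_{v\in W_0}\mathcal P(vt,\gamma)h(vt),\qquad\mathcal P(t,\gamma)=K(t)L'(\gamma^{-1})\Phi(t^{-1},\gamma^{-1}).$$
We show in §4 that $\mathcal P$ is holomorphic in $(t,\gamma,\kappa)$ whenever $t$ is off the mirrors.

When a simple root $\alpha$ is fixed, write $s=s_\alpha$, $x=t^\alpha$, $y=\gamma^{\alpha'}$, $m=m_\alpha$, $k=k_\alpha$, and take theta functions in base $q_\alpha$. For $m=1$ put
$$\sigma(x,y)=\frac{\theta(k,x/y)}{\theta(x,1/y)}.$$
For $m=2$ put $\delta=d/a'$ and
$$\sigma(x,y)=\frac1{\theta(\delta xy)}\left[\frac{\theta(a'/y,b'/y,c'/y,d'y,\delta x/y)}{\theta(y^{-2})}-\frac{\theta(a/x,b/x,c/x,dx,\delta y/x)}{\theta(x^{-2})}\right].$$
Define
$$N_s(\gamma)h(t)=K_\alpha(1/x)\,h(st)-\sigma(1/x,y)\,h(t).$$
These are elliptic Demazure–Lusztig operators; compare [KH, RW]. Set $N_e=1$ and $N_{sw}(\gamma)=N_s(w\gamma)N_w(\gamma)$ when $sw>w$. Independence of the reduced word is shown in §4.

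**Theorem B.** *In cases (T), (U) and (K), the following hold for every $\kappa\in\mathcal K$ and $\gamma\in T'$.*

*(a) $\mathsf P_\gamma$ maps $\mathrm{Bd}_\gamma(U)$ into $\mathrm{Eig}_\gamma(U)$ for every $U$. There is a $q$-difference operator $\mathsf B_\gamma:\mathrm{Eig}_\gamma(U)\to\mathrm{Bd}_\gamma(U)$, depending holomorphically on $\gamma$, with*
$$\mathsf B_\gamma\mathsf P_\gamma=\mathbf e(\gamma)\,\mathrm{id},\qquad\mathsf P_\gamma\mathsf B_\gamma=\mathbf e(\gamma)\,\mathrm{id}.$$

*(b) If $\mathbf e(\gamma)\ne0$, then $\mathsf P_\gamma$ is bijective for every $U$. If $\mathbf e(\gamma)=0$, there is a $U$ for which it is neither injective nor surjective.*

*(c) If $\gamma$ lies on no mirror, then*
$$\mathsf P_\gamma h=\sum_{w\in W_0}\Bigg(\prod_{\substack{\alpha>0\\w\alpha>0}}\frac{\mathbf e_\alpha}{Z_\alpha}\prod_{\substack{\alpha>0\\w\alpha<0}}L'_\alpha(\gamma^{-\alpha'})\Bigg)\,\big(N_w(\gamma)h\big)\,\Phi(\cdot,w\gamma).\tag{7}$$

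**Corollary C.** *Let $\ell\ge1$ be an integer, even in case (K), and put $\vartheta_\ell(t)=\sum_{\lambda\in Y}q^{\ell|\lambda|^2/2}t^{\ell\lambda}$.*

*(a) Suppose $\mathbf e(\gamma)\ne0$. The invariant meromorphic $\gamma$-eigenfunctions $f$ with $\vartheta_\ell f$ holomorphic on $T$ form a space of dimension $[X:\ell Y]$. They are exactly the functions $\mathsf P_\gamma h$, where $h$ has multiplier $\rho\gamma$ and $\vartheta_\ell h$ is holomorphic.*

*(b) Suppose no nonempty product of the numbers $u$ and $q_\alpha/u$ ($\alpha\in R$, $u\in\mathbf a'_\alpha$, repetitions allowed) equals $1$. Then every $W_0$-orbit in $T'$ contains a point with $\mathbf e(\gamma)\neq0$, so every eigenvalue is covered.*

The hypothesis in (b) holds, for example, if $q_\alpha<|u|<1$ for all these $u$.

## 3. The boundary value operator

Let $\mathcal R$ be the algebra generated over $\mathcal O(\mathcal K)$ by the $t^{\alpha_i}$ and the inverses of the binomials
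$$1-q_\alpha^jt^{m_\alpha\alpha},\qquad1-q_\alpha^ju^{\pm1}t^\alpha\qquad(\alpha>0,\ j\in\mathbb Z,\ u\in\mathbf a_\alpha).$$
Their zeros form a $W$-stable, locally finite union of hypersurfaces $\Sigma_\kappa\subset T$. Call $t$ *deep* if all $|t^{\alpha_i}|$ are sufficiently small, locally uniformly in the other parameters. Each element of $\mathcal R$ is a convergent power series in the $t^{\alpha_i}$ for deep $t$.

We use two standard consequences of Cherednik's construction of the $D_p$; see [M, §4.4] and [LS].

* The map $p\mapsto D_p$ is an algebra homomorphism into the $W_0$-invariant operators in $\bigoplus_\lambda\mathcal R\tau_\lambda$.
* Let $D_{[\mu]}$ correspond to the orbit sum of a dominant $\mu\in Y$. It involves only $\tau_\nu$ whose dominant conjugate satisfies $\nu_+\le\mu$. For $\nu\in W_0\mu$, the coefficient of $\tau_\nu$ is a unit of $\mathcal R$.

The dominant cone of $Y$ is freely generated by elements $\omega_i$ orthogonal to all $\alpha_j$ with $j\ne i$. Following Steinberg [St], put $\omega_v=\sum_{v\alpha_i<0}\omega_i$ and $\lambda_v=v\omega_v$ for $v\in W_0$.

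**Lemma 1.** *The operators $\tau_{\lambda_v}D_{[\mu]}$, for $v\in W_0$ and $\mu$ dominant, form a left $\mathcal R$-basis of $\bigoplus_\lambda\mathcal R\tau_\lambda$.*

*Proof.* Write $\lambda=v\lambda_+$ with $v$ shortest. Minimality of $v$ means exactly that $\lambda_+-\omega_v$ is dominant. So $(v,\mu)\mapsto v(\omega_v+\mu)$ is a bijection onto $Y$.

Call one element of $Y$ lower than another if it has smaller norm, or the same norm and a longer $v$. Each element has finitely many lower ones.

The operator $\tau_{\lambda_v}D_{[\mu]}$ involves the shifts $v(\omega_v+\nu)$ with $\nu_+\le\mu$, and the coefficient for $\nu=\mu$ is a unit. We have $|\omega_v+\nu|\le|\omega_v+\mu|$, with equality only if $\nu=u\mu$ for some $u\in\operatorname{Stab}(\omega_v)$. In that case the shift is $vu(\omega_v+\mu)$. Now $v$ is the unique shortest element of $v\operatorname{Stab}(\omega_v)$, and $\operatorname{Stab}(\omega_v+\mu)\subset\operatorname{Stab}(\omega_v)$. So this shift is lower unless $\nu=\mu$. The transition matrix is therefore triangular with units on the diagonal. ∎

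Expand $\tau_\lambda\tau_{\lambda_v}$ in this basis and replace each $D_p$ by $p(\gamma)$. This gives matrices $C_\lambda(t,\gamma)$ over $\mathcal R\otimes\mathbb C[T']^{W_0}$. They satisfy $C_{\lambda+\nu}(t)=C_\lambda(q^\nu t)C_\nu(t)$ and $C_0=1$, so they are invertible over this ring.

The quotient by the left ideal generated by the $D_p-p(\gamma)$ is $\mathcal R$-free on the $\tau_{\lambda_v}$. Hence $f\mapsto F=(\tau_{\lambda_v}f)_v$ is a bijection from $\gamma$-eigenfunctions onto solutions of
$$F(q^\lambda t)=C_\lambda(t,\gamma)F(t)\qquad(\lambda\in Y).\tag{8}$$
This holds for every $(\gamma,\kappa)$. It applies to meromorphic functions on $Y$-stable open sets, and to holomorphic functions on such sets disjoint from $\Sigma_\kappa$.

Call $\gamma$ *nonresonant* if its stabilizer in $W_0\ltimes Q$ is trivial. Let $\mathbf F(t,\gamma)$ be the matrix of power series with $(v,w)$ entry $(\rho\cdot w\gamma)^{\lambda_v}\Phi(q^{\lambda_v}t,w\gamma)$. Then
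$$\mathbf F(q^\lambda t)\operatorname{diag}\big((\rho\cdot w\gamma)^\lambda\big)=C_\lambda(t)\mathbf F(t).\tag{9}$$
Setting all $t^{\alpha_i}=0$ in Lemma 1 recovers Steinberg's theorem that the monomials $\gamma^{\lambda_v}$ form a basis of $\mathbb C[T']$ over the invariants. So the constant term of $\mathbf F$ is invertible when the $w\gamma$ are distinct.

Let $\beta(t,\gamma)$ be $Z(\gamma)$ times row $e$ of $\mathbf F^{-1}$. By (9),
$$\beta(q^\lambda t,\gamma)\,C_\lambda(t,\gamma)=(\rho\gamma)^\lambda\beta(t,\gamma).\tag{10}$$

**Lemma 2.** *$L'(\gamma)\Phi(t,\gamma)$ and $\beta(t,\gamma)$ converge for deep $t$ and extend meromorphically to $T\times T'\times\mathcal K$. They are holomorphic where $t$ is deep and where $t\notin\Sigma_\kappa$.*

*Proof.* The pole analysis follows the method of [HO], and convergence via a first-order system follows [MS].

*Coefficients.* By Hartogs' theorem we may ignore a subset of $T'$ of codimension two. So we work near a point whose stabilizer in $W_0\ltimes Q$ is trivial or is generated by one reflection $\gamma\mapsto q^{j\alpha}s_\alpha\gamma$, with $\alpha>0$. The fixed locus of this reflection is the mirror $\gamma^{m_\alpha\alpha'}=q_\alpha^j$.

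The eigenvalue equation expresses $(p(q^\mu\gamma)-p(\gamma))\Gamma_\mu$ as a holomorphic combination of the $\Gamma_\nu$ with $\nu<\mu$. For $\mu\ne0$ we can choose $p$ making the first factor nonzero, unless we are on such a mirror with $j<0$ and $\mu=-j\alpha$. In that case invariant polynomials give local coordinates, so we can make the factor vanish to first order. Thus every $\Gamma_\mu$ has at most simple poles, all on mirrors with $j<0$. These are cancelled by $L'$.

Write $\beta/Z=\sum b_\mu t^\mu$. Up to the factors $\rho^{-\lambda_v}$, the row $b_0$ expresses the indicator function of $\gamma$ on $W_0\gamma$ in Steinberg's basis. For $g\in\mathbb C[T']$ separating the orbit, this indicator is the restriction of
$$\prod_{w\ne e}\frac{g-g(w\gamma)}{g(\gamma)-g(w\gamma)}.$$
Taking $g$ general shows that $b_0$ has at most simple poles, all on mirrors with $j=0$.

For $\mu\neq0$, take the coefficient of $t^\mu$ in (10), divide by $\rho^\lambda$, and sum over $\lambda$ with the coefficients of $g$. This expresses $b_\mu A$ as a holomorphic combination of the $b_\nu$ with $\nu<\mu$. Here $A$ is a holomorphic matrix, and by (9)
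$$\det A=\prod_w\big(g(q^\mu w\gamma)-g(\gamma)\big).$$
For general $g$ this is nonzero at our point, unless $j>0$ and $\mu=j\alpha$, when it has a simple zero. So all $b_\mu$ have at most simple poles, on mirrors with $j\ge0$. These are cancelled by $Z$.

*Convergence.* Let $G=\sum G_\mu t^\mu$ be either the transpose of $\beta$, or $L'(\gamma)$ times column $e$ of $\mathbf F$. Fix a strictly dominant $\lambda$. By (9) and (10), $G(t)=A(t)G(q^\lambda t)$ for a matrix $A=\sum A_\mu t^\mu$ over $\mathcal R\otimes\mathbb C[T']$.

Use supremum norms over a compact set of $(\gamma,\kappa)$. Choose $\varepsilon>0$ with $C=\sum\|A_\mu\|\varepsilon^{\operatorname{ht}\mu}<\infty$. Choose $j_0$ with $Cq^{(\lambda,\mu)}\le\frac12$ whenever $\operatorname{ht}\mu>j_0$. The sums $z_j=\sum_{\operatorname{ht}\mu\le j}\|G_\mu\|\varepsilon^{\operatorname{ht}\mu}$ satisfy $z_j\le Cz_{j_0}+\frac12z_j$, so they are bounded. Iterating the functional equation gives the continuation. ∎

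For nonresonant $\gamma$, the matrix $\mathbf F$ is invertible for deep $t$, and hence off $\Sigma_\kappa$ by (9). By (8) and (9), every meromorphic $\gamma$-eigenfunction then has a **unique expansion** $\sum_wh_w\Phi(\cdot,w\gamma)$ in which $h_w$ has multiplier $\rho\cdot w\gamma$. Explicitly, $(h_w)=\mathbf F^{-1}F$.

For arbitrary $\gamma$, define
$$\mathsf B_\gamma f=\sum_v\beta_v(\cdot,\gamma)\,\tau_{\lambda_v}f.$$
If $f\in\mathrm{Eig}_\gamma(U)$, then $\mathsf B_\gamma f$ has multiplier $\rho\gamma$ by (8) and (10). It is holomorphic at deep points of $U$, and hence on all of $U$. So $\mathsf B_\gamma f\in\mathrm{Bd}_\gamma(U)$. For nonresonant $\gamma$ we have $\mathsf B_\gamma f=Z(\gamma)h_e$.

## 4. An operator identity

Put $\Psi(t,\gamma)=L'(\gamma)\Phi(t,\gamma)/S'(\gamma)$. Since $-w_0$ is an automorphism of all the data, $\Psi(w_0t,w_0\gamma)=\Psi(t^{-1},\gamma^{-1})$.

We quote Stokman's duality and connection formulas [S2, Theorems 1.3 and 1.6, Proposition 1.7]:
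$$\Psi(t,\gamma)=\Psi'(\gamma,t),\tag{11}$$
$$K_\alpha(x)\Psi(st,\gamma)=\sigma(x,y)\Psi(t,\gamma)+K'_\alpha(y)\Psi(t,s\gamma)\qquad(\alpha\text{ simple}).\tag{12}$$
His series $\Phi(z,\xi)$ is $\mathcal W(z,\xi)\Psi(q^{-z},q^{w_0\xi})$, where $\mathcal W$ is his self-dual plane wave. The exponential factors in his connection coefficients are ratios of plane waves, and cancel in (12). He takes $\kappa$ real. By Lemma 2 and analytic continuation, both formulas hold for all $\kappa\in\mathcal K$.

By (11),
$$\Omega(t,\gamma):=S(t)L'(\gamma)\Phi(t,\gamma)=S'(\gamma)L(t)\Phi'(\gamma,t).$$
By Lemma 2 and its dual, $\Omega$ is holomorphic unless both $t\in\Sigma_\kappa$ and $\gamma\in\Sigma'_\kappa$. This set has codimension two, so $\Omega$ is holomorphic everywhere. Therefore
$$\mathcal P(t,\gamma)=\Omega(t^{-1},\gamma^{-1})\prod_{\alpha>0}\frac{\prod_{u\in\mathbf a_\alpha}(ut^\alpha;q_\alpha)}{\theta(t^{m_\alpha\alpha};q_\alpha)}\tag{13}$$
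has at most simple poles, all along the mirrors in $T$.

The rule $\theta(q_\alpha z)=-z^{-1}\theta(z)$ gives
$$K_\alpha(q_\alpha x)=(a'_\alpha)^{-m}K_\alpha(x),\qquad\sigma(q_\alpha x,y)=y^m\sigma(x,y).\tag{14}$$
If $q^{(\lambda,\alpha)}=q_\alpha^j$, then $s_\alpha\lambda=\lambda-m_\alpha j\alpha'$. Hence $K$ has multiplier $\rho^{-2}$. Also, if $h$ has multiplier $\rho\gamma$, then:

* $h(st)\sigma(x,y)/K_\alpha(x)$ has multiplier $\rho\gamma$;
* $h(st)/K_\alpha(x)$ and $N_s(\gamma)h$ have multiplier $\rho\cdot s\gamma$.

So (12) computes the action of $s$ on the unique expansions of §3.

Call $\gamma$ *generic* if it is nonresonant and lies outside $\Sigma'_\kappa$. For generic $\gamma$, let $f=\sum h_w\Psi(\cdot,w\gamma)$ be the expansion of an invariant eigenfunction, and put $y_w=(w\gamma)^{\alpha'}$. Comparing coefficients in $f(t)=f(st)$ gives
$$K_\alpha(x)h_w(t)=\sigma(x,y_w)h_w(st)+K'_\alpha(1/y_w)h_{sw}(st).$$
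Replacing $t$ by $st$, we get
$$K'_\alpha(1/y_w)\,h_{sw}=N_s(w\gamma)h_w.\tag{15}$$

**Proposition 3.** *For generic $\gamma$ and any meromorphic function $h$ on a $W_0$-stable open set,*
$$\sum_vh(vt)K(vt)\Psi(vt^{-1},\gamma^{-1})=\sum_w\Big(\prod_{\alpha>0,\ w\alpha>0}K'_\alpha(\gamma^{-\alpha'})\Big)\,\big(N_w(\gamma)h\big)(t)\,\Psi(t,w\gamma).\tag{16}$$

*Proof.* Both sides are combinations of the $h(vt)$ with meromorphic coefficients. Near a point with trivial $W$-stabilizer, the germs $h(vt)$ of a function with multiplier $\rho\gamma$ can be prescribed arbitrarily. So we may assume that $h$ has multiplier $\rho\gamma$ on a $W$-stable open set.

Then $g(t)=(hK)(w_0t)$ has multiplier $\rho\cdot w_0\gamma$. The left side of (16) equals $\sum_vg(vt)\Psi(vt,w_0\gamma)$. It is therefore an invariant eigenfunction, with an expansion $\sum h_w\Psi(\cdot,w\gamma)$.

Iterating (12) along a reduced word shows that the summand indexed by $v$ involves only $\Psi(t,uw_0\gamma)$ with $u$ no longer than $v$. So only $v=w_0$ contributes to $h_e$, and only by taking the second term of (12) at every step. Each positive root then occurs once, giving
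$$h_e(t)=g(w_0t)\,K'(w_0\gamma)/K(t)=K'(\gamma^{-1})h(t).$$
Applying (15) along any reduced word for $w$ gives the stated $h_w$. Since the germs of $h$ were arbitrary, this also shows that $N_w$ is independent of the word. ∎

**Lemma 4.** *The function $\theta(x^m,y^m)\sigma(x,y)$ is holomorphic. For generic $(\gamma,\kappa)$, the operator $N_s(\gamma)$ maps $\mathrm{Bd}_\gamma(U)$ into $\mathrm{Bd}_{s\gamma}(U)$.*

*Proof.* The first claim is clear for $m=1$. For $m=2$ we have $a'\delta=d$, $b'\delta=q/c$, $c'\delta=q/b$ and $d'/\delta=a$. So the bracket defining $\sigma$ vanishes at $\delta xy=1$. By (14), $\sigma$ has no pole along $\delta xy\in q^{\mathbb Z}$.

Thus $N_s(\gamma)h$ has at most simple poles, on the mirrors $x^m=q_\alpha^j$. There $st=q^{-j\alpha'}t$, so $h(st)=(a'_\alpha y)^{-j}h(t)$. The residues therefore cancel provided that
$$\sigma(x,y)/K_\alpha(x)=(a'_\alpha y)^j\quad\text{when }x^m=q_\alpha^j,\ j\in\mathbb Z.$$
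For $m=1$ this ratio is $\theta(k,q_\alpha^j/y)/\theta(kq_\alpha^j,1/y)=(ky)^j$.

For $m=2$ only the second term of $\sigma$ contributes. The ratio is
$$x^2\prod_{u\in\{a,b,c,\delta y\}}\frac{\theta(u/x)}{\theta(ux)}=q^j\prod_u(-u/x)^jq^{j(j-1)/2}=(a'y)^j,$$
because $abc\delta=qa'$. ∎

## 5. Proofs of Theorem B and Corollary C

**Part (c).** Multiply (16) by $S'(\gamma^{-1})$ and write $\Psi$ in terms of $\Phi$. In the term indexed by $w$, a root $\alpha>0$ contributes
$$S'_\alpha(1/y)K'_\alpha(1/y)L'_\alpha(y)/S'_\alpha(y)=\mathbf e_\alpha/Z_\alpha$$
if $w\alpha>0$, and $L'_\alpha(1/y)$ if $w\alpha<0$. This gives (7) for generic $\gamma$. By Lemmas 2 and 4, it extends to all $\gamma$ off the mirrors.

**Holomorphy of $\mathsf P_\gamma h$, and the identity $\mathsf B\mathsf P=\mathbf e$.** Fix $(\gamma_*,\kappa_*)$, a function $h\in\mathrm{Bd}_{\gamma_*}(U)$, and a point of $U$. The image of its $W$-orbit in $T/q^Y$ is finite. So the orbit has a $W$-stable neighbourhood in $U$ of the form $\bigsqcup_\lambda q^\lambda U_1$.

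Extend $h|_{U_1}$ to this neighbourhood with multiplier $\rho\gamma$. This gives a holomorphic family $h_{\gamma,\kappa}$ through $h$. Put $f_{\gamma,\kappa}=\mathsf P_\gamma h_{\gamma,\kappa}$. By (13), it is jointly holomorphic apart from at most simple poles on the mirrors in $T$.

For generic $(\gamma,\kappa)$, formula (7) and Lemma 4 show that its poles lie in $\{S(t)=0\}$. For generic $\kappa$ this set contains no component of a mirror. So the residues vanish on a dense set of parameters, and hence identically. Thus $f_{\gamma,\kappa}$ is jointly holomorphic.

The function $f_{\gamma,\kappa}$ is invariant by definition. For generic parameters it is an eigenfunction, and the term $w=e$ of (7) gives $\mathsf B_\gamma f_{\gamma,\kappa}=\mathbf e(\gamma)h_{\gamma,\kappa}$. Both statements pass to $(\gamma_*,\kappa_*)$ by continuity at points $t\notin\Sigma_{\kappa_*}$.

**The identity $\mathsf P\mathsf B=\mathbf e$.** It suffices to check this near points outside $\Sigma_{\kappa_*}$ with trivial $W$-stabilizer, since such points are dense. Let $O$ be a small ball around one of them, and put $U_0=\bigsqcup_{w\in W}wO$.

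For $\kappa$ near $\kappa_*$ and all $\gamma$, both $\mathrm{Bd}_\gamma(U_0)$ and $\mathrm{Eig}_\gamma(U_0)$ are identified with $\mathcal O(O)^{|W_0|}$. The identifications are $h\mapsto(h(vt))_v$ and, by (8), $f\mapsto F|_O$.

In these coordinates $\mathsf P_\gamma$ and $\mathsf B_\gamma$ are multiplication by square matrices $\Pi$ and $\Xi$, holomorphic in $(t,\gamma,\kappa)$. We have proved $\Xi\Pi=\mathbf e\cdot1$. Hence $\Pi\Xi=\mathbf e\cdot1$ where $\mathbf e\ne0$, and everywhere by continuity. This proves (a) and the first half of (b).

**Sharpness.** Suppose $\mathbf e$ vanishes at $(\gamma_*,\kappa_*)$. Then $\gamma_*^{\alpha'}=q_\alpha^ju^{\pm1}$ for a vanishing factor in (2). The parameter $u$ is a nonconstant holomorphic function of $\kappa$. So we can move $\gamma$ to a nearby nonresonant point and adjust $\kappa$ to keep this factor zero.

At such a point, row $e$ of $\Xi$ is $\beta$. It is a nonzero multiple of a row of the invertible matrix $\mathbf F^{-1}$. Since $\Xi\Pi=0$, we get $\det\Pi=0$ on $O$. By continuity the same holds at $(\gamma_*,\kappa_*)$. A square matrix with zero determinant over the domain $\mathcal O(O)$ is neither injective nor surjective. ∎

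**Proof of Corollary C.** (a) The function $\vartheta_\ell$ is $W_0$-invariant and satisfies $\vartheta_\ell(q^\lambda t)=q^{-\ell|\lambda|^2/2}t^{-\ell\lambda}\vartheta_\ell(t)$. Apply Theorem B on $\{\vartheta_\ell\neq0\}$. We must check that both maps preserve the bound on the poles.

If $\vartheta_\ell f$ is holomorphic, then $\vartheta_\ell\mathsf B_\gamma f$ is holomorphic at deep points, hence everywhere.

If $\vartheta_\ell h$ is holomorphic, then $\vartheta_\ell\mathsf P_\gamma h$ is holomorphic off the mirrors by (13). Along each mirror, $\vartheta_\ell$ vanishes to even order, possibly zero:

* If $m_\alpha=1$, the mirror is a $Y$-translate of $t^\alpha=1$, and $\vartheta_\ell$ is $s_\alpha$-invariant.
* If $m_\alpha=2$, the reflection $t_i\mapsto q^j/t_i$ multiplies $\vartheta_\ell$ by $(t_i^2/q^j)^{j\ell/2}$, which equals $1$ on the mirror.

A general point of a mirror has stabilizer of order two. So near its $W$-orbit there is a $W$-invariant holomorphic function $g$ with the same divisor as $\vartheta_\ell$. Theorem B(a) shows that $g\mathsf P_\gamma h=\mathsf P_\gamma(gh)$ is holomorphic there. Hence $\vartheta_\ell\mathsf P_\gamma h$ has no poles.

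Finally, the functional equation of $\vartheta_\ell h$ leaves one free Laurent coefficient in each coset of $\ell Y$ in $X$. Every choice gives a convergent series.

(b) By the hypothesis and Gordan's theorem, there is a linear functional on $\mathbb C^*\otimes_{\mathbb Z}\mathbb Q$ that is positive on all $u$ and $q_\alpha/u$. View it as a homomorphism $\phi:\mathbb C^*\to\mathbb Q$. Then $\phi(q_\alpha)>0$ as well. Choose $\gamma$ in the given orbit with $\phi(\gamma^{-\alpha'})\ge0$ for all $\alpha>0$. Every factor of $\mathbf e(\gamma)$ is then $1-z$ with $\phi(z)>0$, and so is nonzero. ∎

## 6. Proof of Theorem A

In this section $m_\alpha=1$ and $K'_\alpha=K_\alpha$. Let $\mathcal T$ be the space of holomorphic functions $H$ on $T\times T'$ satisfying, for $\lambda\in Y$ and $\mu\in X$,
$$\begin{aligned}H(q^\lambda t,\gamma)&=q^{-|\lambda|^2/2}\,t^{-\lambda}(\rho\gamma)^\lambda H(t,\gamma),\\H(t,q^\mu\gamma)&=q^{-r|\mu|^2/2}\,\gamma^{-r\mu}(t/\rho')^\mu H(t,\gamma).\end{aligned}\tag{17}$$
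Shifting the summation indices shows that $\Theta\in\mathcal T$.

Let $\mathcal T_0\subset\mathcal T$ be the subspace on which $N_s(\gamma)H(\cdot,\gamma)=K_\alpha(y)H(\cdot,s\gamma)$ for all simple $\alpha$. Replacing $t$ by $st$, this condition reads
$$K_\alpha(x)H(t,\gamma)=\sigma(x,y)H(st,\gamma)+K_\alpha(y)H(st,s\gamma).\tag{18}$$

The key point is that (18) can be solved in the variable $t$ for long roots, and in the variable $\gamma$ for short roots. For $u\in\mathbb C^*$, let $u^{\alpha^\vee}\in T$ be $\mu\mapsto u^{(\mu,\alpha^\vee)}$. In case (U), let $u^\alpha\in T'$ be $\lambda\mapsto u^{(\lambda,\alpha)}$.

**Lemma 5.** *For $H\in\mathcal T$, condition (18) is equivalent to*
$$H(st,s\gamma)=\begin{cases}H(t,k^{-\alpha}\gamma)&\text{in case (U) with }\alpha\text{ short},\\H(k^{\alpha^\vee}t,\gamma)&\text{otherwise.}\end{cases}\tag{19}$$

*Proof.* Consider holomorphic functions on $\mathbb C^*$ satisfying
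$$\varphi(q_\alpha u)=\frac{ky}{q_\alpha xu^2}\,\varphi(u).$$
They form a two-dimensional space. For generic $x,y$ it is spanned by $\theta(ux,ky/u)$ and $\theta(k/u,ux/y)$. Substituting these two functions shows that every such $\varphi$ satisfies
$$K_\alpha(x)\varphi(1)=\sigma(x,y)\varphi(1/x)+K_\alpha(y)\varphi(k),\qquad\varphi(1/x)=\varphi(ky).\tag{20}$$
(For twisted data this gives the addition formula of [S2, §1.5].)

In the second case of (19) we have $q_\alpha^{\alpha^\vee}=q^\alpha$ and $\alpha'=\alpha$. By (17), $\varphi(u)=H(u^{\alpha^\vee}t,\gamma)$ lies in the space above. Since $st=x^{-\alpha^\vee}t$, comparing (20) with (18) proves the claim.

In the first case we have $r\alpha=\alpha^\vee$. By (17), $\varphi(u)=H(t,u^{-\alpha}\gamma)$ lies in the same space. Since $s\gamma=y^{-\alpha}\gamma$, (20) gives
$$K_\alpha(x)H(t,\gamma)=\sigma(x,y)H(t,k^{-\alpha}s\gamma)+K_\alpha(y)H(t,k^{-\alpha}\gamma).$$
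Put $\Delta(t,\gamma)=H(st,s\gamma)-H(t,k^{-\alpha}\gamma)$. Then (18) is equivalent to
$$\sigma(x,y)\Delta(t,s\gamma)+K_\alpha(y)\Delta(t,\gamma)=0.$$
This equation and its image under $\gamma\mapsto s\gamma$ form a linear system with determinant $K_\alpha(y)K_\alpha(1/y)-\sigma(x,y)\sigma(x,1/y)$. The determinant is not identically zero, since $\sigma(y,y)=0$. So (18) holds exactly when $\Delta=0$. ∎

**Lemma 6.** *We have $0\neq\Theta\in\mathcal T_0$. The dimension of $\mathcal T_0$ is $1$ for $r\le2$, and $2$ for $r=3$.*

*Proof.* In case (T), the first equation of (17) forces $H=g(\gamma)\Theta$ with $g$ holomorphic. The second makes $g$ periodic, hence constant. Condition (19) holds because $\vartheta$ is invariant and $\rho/s\rho=k^{\alpha^\vee}$.

In case (U), let
$$\Lambda=\{(\lambda,\mu)\in V\times V:\ \lambda-\mu\in X,\ r\mu-\lambda\in Y\}.$$
Let $A(\lambda,\mu)$ be the summand in (3). As $(\lambda,\mu)$ ranges over $\Lambda$, it runs through nonzero multiples of all Laurent monomials on $T\times T'$, each exactly once. By (17), $\mathcal T$ consists of the sums $H=\sum_\Lambda\chi(\lambda,\mu)A(\lambda,\mu)$, where $\chi$ is a function on $\Lambda/(Y\times X)$.

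For simple $\alpha$ we have
$$H(st,s\gamma)=\sum_\Lambda\chi(s\lambda,s\mu)\,k^{(\lambda,\alpha)-(\mu,\alpha^\vee)}A(\lambda,\mu).$$
The exponent of $k$ equals $(\lambda-\mu,\alpha^\vee)$ for long $\alpha$, and $-(r\mu-\lambda,\alpha)$ for short $\alpha$. So (19) says exactly that $\chi$ is $s$-invariant. Thus $\mathcal T_0$ corresponds to the $W_0$-invariant functions $\chi$. The indicator of the zero class gives $\Theta$.

The projection $(\lambda,\mu)\mapsto\mu$ identifies $\Lambda/(Y\times X)$ equivariantly with $\frac1{r-1}X/X$. It is surjective because we can take $\lambda=r\mu$, and injective because $rX\subset Y$. For $r=2$ this group is trivial. For $G_2$ it has four elements, and the three nonzero ones are represented by halves of short roots. So there are two orbits. ∎

For $H\in\mathcal T_0$, let $E_H$ be the sum (4) with $H$ in place of $\Theta$. Thus
$$E_H=\sum_wH(t,w\gamma)K'(w\gamma^{-1})\Psi(t,w\gamma).$$

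**Part (a).** By the definition of $\mathcal T_0$,
$$N_w(\gamma)H(\cdot,\gamma)=\prod_{\alpha>0,\ w\alpha<0}K_\alpha(\gamma^{\alpha'})\cdot H(\cdot,w\gamma).$$
So the right side of (16) for $h=H(\cdot,\gamma)$ is $E_H$. Therefore
$$E_H(t,\gamma)=\frac1{S'(\gamma^{-1})}\sum_vH(vt,\gamma)\,\mathcal P(vt,\gamma).\tag{21}$$
For $H=\Theta$ this is (5), by (11). Formula (4) shows invariance in $\gamma$, and (21) shows invariance in $t$.

Now let $\kappa$ vary, keeping $\chi$ fixed in case (U) and taking $H=\Theta$ in case (T). The poles of $E_H$ in $T\times T'\times\mathcal K$ are constrained in two ways:

* by (4) and the holomorphy of $\Omega$, they lie where $S(t)=0$ or $\gamma$ is on a mirror;
* by (21) and (13), they lie where $S'(\gamma^{-1})=0$ or $t$ is on a mirror.

The components of $\{S=0\}$ and $\{S'=0\}$ move with $\kappa$, while the mirrors do not. So these two sets have no common hypersurface, and $E_H$ is holomorphic.

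**Part (b).** By Lemma 6, it suffices to show that $H\mapsto E_H$ is an isomorphism $\mathcal T_0\to\mathcal G$.

By (17), the function $HK'(\gamma^{-1})/(\vartheta\vartheta')$ has multiplier $\rho\gamma$ in $t$ and multiplier $\rho't$ in $\gamma$. By (11), its product with $\Psi$ solves (6). So do the $W_0$-translates of this product. Hence $E_H\in\mathcal G$. The map is injective by uniqueness of expansions.

For surjectivity, let $G\in\mathcal G$ and $f=G/(\vartheta\vartheta')$. Uniqueness of expansions and invariance in $\gamma$ give
$$f=\sum_wh(t,w\gamma)\Psi(t,w\gamma),$$
where $h$ is meromorphic with multiplier $\rho\gamma$ in $t$.

Write $D'_{p'}=\sum_\mu u_\mu(\gamma)\tau_\mu$. By (11),
$$p'(t)\Psi(t,\gamma)=\sum_\mu u_\mu(\gamma)(\rho't)^\mu\Psi(t,q^\mu\gamma).$$
Since $D'_{p'}$ is $W_0$-invariant, the second equation in (6) becomes
$$\sum_{w,\mu}u_\mu(w\gamma)\big[h(t,q^\mu w\gamma)-(\rho't)^\mu h(t,w\gamma)\big]\Psi(t,q^\mu w\gamma)=0.$$
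Each bracket has multiplier $\rho q^\mu w\gamma$ in $t$. For general $\gamma$, the points $q^\mu w\gamma$ are distinct and nonresonant. Separating eigenvalues, and then using uniqueness of expansions, shows that each summand vanishes. Every $\mu\in X$ occurs in some $D'_{p'}$. So $h$ has multiplier $\rho't$ in $\gamma$.

It follows that $H=\vartheta\vartheta'h/K'(\gamma^{-1})$ satisfies (17). It satisfies (18) by (15). It remains to show that $H$ is holomorphic. We have
$$H(t,\gamma)\prod_{\alpha>0}(k_\alpha\gamma^{-\alpha'};q_\alpha)=\vartheta\vartheta'\,\mathsf B_\gamma f=\sum_v\beta_v(t,\gamma)\,q^{|\lambda_v|^2/2}t^{\lambda_v}G(q^{\lambda_v}t,\gamma).$$
By Lemma 2, the right side is holomorphic for deep $t$. Given any point, use (17) to translate $\gamma$ until the product on the left is nonzero, and then to translate $t$ until it is deep. So $H$ is holomorphic, $H\in\mathcal T_0$, and $G=E_H$.

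**Part (c).** Put $\gamma_\mu=q^\mu\rho^{-1}$, and first take $\kappa$ generic, so that $\gamma_\mu$ is nonresonant.

If $w\ne e$, there is a simple root $\alpha$ with $w\alpha<0$. Then $\mathbf c(w\gamma_\mu)$ contains the factor
$$(k_\alpha\gamma_\mu^{\alpha'};q_\alpha)=(q^{(\mu,\alpha')};q_\alpha)=0.$$
Also $t^\mu\Phi(t,\gamma_\mu)=M_\mu(t)$, by uniqueness of the formal eigenfunction. Hence
$$E(t,\gamma_\mu)=\mathbf c(\gamma_\mu)\,\Theta(t,\gamma_\mu)\,t^{-\mu}M_\mu(t).$$
The same argument applied to (5) gives
$$E(\rho',\gamma)=\mathbf c'(\rho'^{-1})\,\Theta(\rho',\gamma).$$
Both identities extend by continuity to all $0<k_\alpha<1$. In that range $\mathbf c(\gamma_\mu)$, $\mathbf c'(\rho'^{-1})$ and $\Theta(\rho',\gamma_\mu)$ are finite and positive. Consequently
$$\mathcal E(t,\gamma)=\frac{E(t,\gamma)\,E(\rho',\gamma_0)}{E(t,\gamma_0)\,E(\rho',\gamma)},$$
which is $W_0\times W_0$-invariant.

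By (17), $\Theta(t,\gamma_0)/\vartheta(t)$ and $\Theta(\rho',\gamma)/\vartheta'(\gamma)$ are periodic. So $\mathcal E$ solves (6). Again by (17), $\Theta(t,\gamma_\mu)t^{-\mu}$ is a constant multiple of $\Theta(t,\gamma_0)$. Therefore $\mathcal E(t,\gamma_\mu)$ is a multiple of $M_\mu(t)$, and its value at $t=\rho'$ is $1$. ∎

**Remark on lattices.** The reduced case of [S1] allows other lattices, including that of $GL_m$. The coefficients in (16) depend only on the $t^\alpha$ and $\gamma^{\alpha'}$, and Lemma 5 applies unchanged to the theta function of any such lattice. So Theorem A(a) holds for these lattices too. Theorem B is claimed only for the lattices in the table, because Lemma 1 uses the fundamental weights.
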